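\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fj}{\mathfrak j}
\newcommand{\gb}{\bar{\mathfrak g}^{\ast}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
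\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}

\title{\bf Universality of the Boundary of the Wonderful Compactification of a Simple Lie Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be a complex simple Lie algebra. Evens and Li defined the wonderful compactification $\gb$ of $\fg^*$, an additive analogue of the De Concini--Procesi compactification. They described the closure of a Cartan subalgebra in $\gb$ by root system data, and left open the geometry of $\gb$ itself. We prove that every variety defined over $\bar\Q$ is stably birational to a boundary component of $\gb$, for every $\fg$ of sufficiently large rank. Hence, in large rank, neither $\gb$ nor any compactification dominating it has an affine paving or finitely many orbits. We show that the components of the additive degeneration of the wonderful compactification of $PGL_n$ dominate arbitrary varieties over $\bar\Q$. We also determine which singularities occur on $\gb$ in type $A$.
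\end{abstract}

\tableofcontents

\section{Introduction}

The wonderful compactification $X$ of a complex simple group $G$ of adjoint type, constructed by De Concini and Procesi \cite{DCP}, is smooth, has finitely many $G\times G$-orbits, and is paved by affine spaces. Its structure is governed by the closure $\bar H$ of a maximal torus. Evens and Lu \cite{EvLu} realized $X$ as a variety of Lagrangian subalgebras of $\fg\oplus\fg$. Replacing $\fg\oplus\fg$ by its contraction $\fg\ltimes\fg^*$, Evens and Li \cite{EL} obtained additive analogues $\gb$ and $\bar\fh$ of $X$ and $\bar H$. They analyzed $\bar\fh$ as a first step towards $\gb$, which they expected to be more complicated than $X$. In this paper we show that, as the rank grows, $\gb$ becomes as complicated as a variety defined over $\Q$ can be.

To be precise, let $N=\dim\fg$ and identify $\fg^*$ with $\fg$ by the Killing form. The variety $\gb$ is the closure in $\Gr(N,\fg\times\fg)$ of the set of graphs
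\[
\fl_y=\{(x,[y,x]):x\in\fg\},\qquad y\in\fg .
\]
It is an irreducible component of the variety $\mathcal L$ of Lagrangian subalgebras of $\fg\ltimes\fg^*$, and $D=G\ltimes\fg^*$ acts on it with open orbit $\fg^*$. By \cite[Theorems 1.1--1.3 and Corollary 3.10]{EL}, the closure $\bar\fh\subseteq\gb$ of a Cartan subalgebra is normal and is paved by finitely many $\fh$-orbits. Its boundary components are varieties of the same kind, indexed by root subsystems. Our main result is the corresponding statement for the boundary of $\gb$. Varieties are irreducible, and $V$, $V'$ are \emph{stably birational} if $V\times\PP^a$ is birational to $V'\times\PP^b$ for some $a,b$.

\begin{theorem}[see Section \ref{s:boundary}]\label{m1}
Let $V$ be a complex variety defined over $\bar\Q$. For every simple Lie algebra $\fg$ of sufficiently large rank, some irreducible component of $\gb-\fg^*$ is stably birational to $V$.
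\end{theorem}

Every boundary component is defined over $\bar\Q$, so this determines exactly which stable birational types occur. The theorem has topological consequences that persist after normalizing or resolving $\gb$.

\begin{theorem}[see Section \ref{s:top}]\label{m2}
Let $V$ be a smooth projective variety defined over $\bar\Q$, and let $\mathsf H\subseteq H^k(V,\Q)$ be a simple Hodge substructure with $\mathsf H^{k,0}\ne0$. Let $\fg$ have sufficiently large rank. Let $X'$ be any compactification of $\fg^*$ to which $y\mapsto\fl_y$ extends as a morphism, for instance $\gb$. Then:
\begin{enumerate}\itemsep0em
\item A Tate twist of $\mathsf H$ embeds in $H_{2N-2-k}(X',\Q)$.
\item $X'$ has no affine paving. If the action of $D$ extends to $X'$, it has infinitely many orbits.
\end{enumerate}
\end{theorem}

The contraction of $\fg\oplus\fg$ degenerates $X$ to a closed subset $X_0\subseteq\mathcal L$ which has $\gb$ as a component. This is the nonabelian form of the degeneration of $\bar H$ discussed in \cite{EL}. In type $A$, the toric variety $\bar H$ degenerates to $\bar\fh$ alone \cite{IKLPR}. The variety $X$ behaves very differently.

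\begin{theorem}[see Section \ref{s:degen}]\label{m3}
Let $V$ be a variety defined over $\bar\Q$. For $G=PGL_n$ with $n$ sufficiently large, some irreducible component of $X_0$ has a dominant rational map to $V$.
\end{theorem}

The same construction determines the local structure in type $A$. Two analytic germs have the same \emph{singularity type} if they become isomorphic after multiplication by smooth germs.

\begin{theorem}[see Section \ref{s:sing}]\label{m4}
$\ $
\begin{enumerate}\itemsep0em
\item Let $\Gamma$ be a reduced scheme of finite type and pure dimension over $\Q$, and let $p\in\Gamma(\C)$. For $\fg=\mathfrak{sl}_n$ with $n$ sufficiently large, the singularity type of $(\Gamma,p)$ occurs on $\gb$.
\item If $\fg=\mathfrak{sl}_8$ or $\fg$ has rank at least $8$, then $\gb$ is not normal.
\end{enumerate}
\end{theorem}

Part (1) is again sharp, since $\gb$ is a variety defined over $\Q$. Except in part (2), we do not estimate the ranks that are needed.

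We now describe the related work and the ideas that we borrow. The closed $D$-orbits of $\mathcal L$ were classified in \cite{EL0}. The variety of limits of Cartan subalgebras was studied by Iliev and Manivel \cite{IM}, who asked whether it is normal, and by Le Barbier Gr\"unewald \cite{LB}. Universality statements of our kind go back to Mn\"ev and to Vakil \cite{Vak}, whose blow-up of a plane configuration we adapt. Erman \cite{Erm} transferred Vakil's theorem to Hilbert function strata of Hilbert schemes of points. Jelisiejew \cite{Jel} transferred it, up to retraction, to the full Hilbert scheme by controlling tangent vectors of negative degree, a method originating in \cite{IE}. This led to the irrational components found in \cite{FPS}. Other pathologies, of the smoothable component and of its isospectral cover, appear in \cite{Lee,Erc}.

Hilbert schemes are only a tool here. We use negative tangent vectors to build a chart of the smoothable component, which gives degenerating Cartan subalgebras with prescribed moduli. An open subset of $\gb$ is a family over the limits of Cartan subalgebras, and its general fiber is the \emph{reciprocal variety} of \cite{PS}, an affine chart of $\bar\fh$. The step specific to $\gb$ is to compute how these fibers degenerate and to show that they lose no information in the limit.

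Section 2 introduces coordinates on $\gb$. Section 3 constructs the chart of the Hilbert scheme, and Section 4 studies the limits of the reciprocal variety over it. Theorems \ref{m1}, \ref{m3} and \ref{m4} are proved in Section 5, and Theorem \ref{m2} in Section 6.

\section{Coordinates on \texorpdfstring{$\gb$}{the Compactification}}

In this section, we describe an open subset of $\gb$ by bivectors, and we relate limits of Cartan subalgebras to finite schemes.

Let $r$ be the rank of $\fg$ and $\kappa$ its Killing form. The form on $\fg\times\fg$ is $\kappa(x,u')+\kappa(x',u)$. For $\fc\in\Gr(r,\fg)$ and $\rho\in\wedge^2(\fg/\fc)$, viewed as a skew map $\fc^\perp\to\fg/\fc$, put
\[
\fl(\fc,\rho)=\{(x,u):u\in\fc^\perp,\ x\equiv\rho(u)\bmod\fc\}.
\]
This identifies the vector bundle of pairs $(\fc,\rho)$ with the variety of Lagrangian subspaces that meet $\fg\times0$ in dimension $r$. If $\fc$ is a Cartan subalgebra and $\alpha$ is a root, let $b_\alpha=e_\alpha\otimes e_{-\alpha}-e_{-\alpha}\otimes e_\alpha$, where $\kappa(e_\alpha,e_{-\alpha})=1$. For regular $y\in\fc$ we have
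\begin{equation}\label{ly}
\fl_y=\fl\Bigl(\fc,\sum_{\alpha>0}\frac{b_\alpha}{\alpha(y)}\Bigr).
\end{equation}
Let $\Red(\fg)\subseteq\Gr(r,\fg)$ be the closure of the set of Cartan subalgebras.

\begin{lemma}\label{openY}
The set $Y$ of points of $\gb$ meeting $\fg\times0$ in dimension $r$ is open and dense. It is the closure of the points \eqref{ly} in the bundle of pairs, and $\Red(\fg)$ is a retract of $Y$.
\end{lemma}

\begin{proof}
The points \eqref{ly} are dense in $\gb$, so the first two assertions follow from semicontinuity. Scaling $y$ shows that $Y$ contains the zero section over $\Red(\fg)$.
\end{proof}

For $s\neq0$, identify $\fg\times\fg$ with $\fg\oplus\fg$ by $(x,u)\mapsto(x+su,x-su)$. Let $X_s\cong X$ be the closure of the set of subspaces $\{(x,u):x+su=\Ad_g(x-su)\}$, $g\in G$. We define $X_0$ to be the fiber at $s=0$ of the closure of this family. It has pure dimension $N$. If $g$ is a regular element of the torus with Lie algebra $\fc$, the corresponding point of $X_s$ is
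\begin{equation}\label{lg}
\fl\Bigl(\fc,\ s\sum_{\alpha>0}\frac{\alpha(g)+1}{\alpha(g)-1}\,b_\alpha\Bigr).
\end{equation}

A simple Lie algebra of large rank is classical. We write it as $\fg=\fu^*\oplus\fm\oplus\fu$, and attach to it a sign and an integer $e$, according to the following table.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$\fg$ & $\fm$ & $\fu$ & $\fh$ & $\pm$ & $e$\\ \hline\hline
$\mathfrak{sl}_n$ & $\mathfrak{gl}_n/\C$ & $0$ & $\C^n/\C(1,\dots,1)$ & $-$ & $2$\\
$\mathfrak{so}_{2n+1}$ & $\mathfrak{gl}_n$ & $\C^n\oplus\wedge^2\C^n$ & $\C^n$ & $+$ & $1$\\
$\mathfrak{so}_{2n}$ & $\mathfrak{gl}_n$ & $\wedge^2\C^n$ & $\C^n$ & $+$ & $1$\\
$\mathfrak{sp}_{2n}$ & $\mathfrak{gl}_n$ & $S^2\C^n$ & $\C^n$ & $+$ & $0$\\ \hline
\end{tabular}
\end{center}
The positive roots are the $y_i-y_j$ with $i<j$ and the weights of $\fu$. In each case, the limits of Cartan subalgebras of $\fm$ form a copy of $\Red_n:=\Red(\mathfrak{gl}_n)$. Every point of $\Red_n$ is a commutative unital algebra of matrices.

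Let $\mathcal H$ be the \emph{smoothable component} of the Hilbert scheme of $n$ points in $\A^d$, that is, the closure of the locus of reduced subschemes. Let $\cA$ be its tautological bundle of algebras. Taking the center of mass gives $\mathcal H\cong\A^d\times\mathcal H_0$. Consider the triples $(\fc,v,a)$ with $\fc\in\Red_n$, $v\in\C^n$, $a\in\fc^d$ and $\C[a_1,\dots,a_d]v=\C^n$. They form an open subset of a vector bundle over $\Red_n$. Such a triple is the same as a point of $\mathcal H$ with a basis of its algebra: $\fc$ consists of the multiplication operators, $v$ is the unit, and the $a_i$ are the coordinates (cf.\ \cite{Poo}). This proves the following lemma.

\begin{lemma}\label{frame}
The frame bundle of $\cA$ is an open subset of a vector bundle over $\Red_n$.
\end{lemma}

\section{Construction of a Family of Finite Schemes}

In this section, we fix an affine scheme $V$ of finite type over $\Q$ and a point $q\in V(\C)$. We construct a chart of $\mathcal H_0$ that encodes $(V,q)$.

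\subsection{Rational Threefolds and Cones}

We use the following form of Mn\"ev's theorem.

\begin{theorem}\cite[Th\'eor\`eme I.14]{Laf}
There is an open subscheme $V'\subseteq V\times\A^k$, mapping onto $V$, which is isomorphic to a scheme of the following kind. It parametrizes tuples of distinct points of $\PP^2$, four of them forming the standard frame, in which prescribed triples are collinear and the other triples are not.
\end{theorem}

Given such a tuple, let $S_0$ be the blow-up of $\PP^2$ at its points. Let $\ell_1,\dots,\ell_l\subseteq S_0$ be the strict transforms of the lines joining them. Choose distinct $t_1,\dots,t_l\in\PP^1$ with $(t_1,t_2,t_3)=(0,1,\infty)$, and blow up $S_0\times\PP^1$ along the disjoint curves $\ell_i\times\{t_i\}$. We obtain a smooth family of rational threefolds $S_\mu$ over $\cM=V'_\C\times M_{0,l}$. Fix $\mu_0\in\cM$ over $q$ and put $S=S_{\mu_0}$. We shrink $\cM$ around $\mu_0$ whenever necessary.

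We need two standard facts about infinitesimal deformations of a smooth projective variety $S'$.
\begin{itemize}\itemsep0em
\item[(D1)] Deformations of the blow-up of $S'$ along a smooth center $S''$ of codimension at least two come from deformations of the pair $(S',S'')$.
\item[(D2)] If $H^1(\cO_{S'})=0$, deformations of $S'\times\PP^k$ come from deformations of $S'$.
\end{itemize}
More precisely, both maps of deformation functors are smooth, being bijective on tangent spaces and injective on obstruction spaces. For (D1), this holds because the derived direct image of the tangent sheaf of the blow-up is $\ker(T_{S'}\to N_{S''})$. For (D2), it follows from the K\"unneth formula.

\begin{lemma}\label{threefold}
The family $(S_\mu)$ is versal at $\mu_0$. It has a relatively very ample line bundle $\cO(1)$ such that every isomorphism of polarized fibers $S_\mu\to S_{\mu'}$ has $\mu=\mu'$ and is the identity.
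\end{lemma}

\begin{proof}
By (D1) and (D2), a deformation of $S$ comes from deformations of the points in $\PP^2$ and of the curves $\ell_i\times\{t_i\}$. A deformed curve has only constant functions, so it lies over a section of $\PP^1$. Its divisor class on the deformed surface is determined, since $H^1(\cO_{S_0})=0$. Hence it is the strict transform of a line through the prescribed points, and the deformation comes from $\cM$.

Identify the Picard lattices of the fibers by their evident bases. A lattice automorphism preserving the intersection form and an ample class $a$ preserves the quadratic form $2(a^2\xi)^2/a^3-a\xi^2$. This form is positive definite by the Hodge index theorem. So only finitely many automorphisms occur as $a$ ranges over a closed ball in the ample cone. Choose a rational $a$ in the ball fixed by none of them but the identity, and let $\cO(1)$ be a large multiple of $a$. A polarized isomorphism then preserves every divisor class. It therefore descends to $\PP^2\times\PP^1$ and matches the labelled centers of the blow-ups. As it fixes the two frames, it is the identity.
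\end{proof}

Let $L=\cO(j)$ with $j\gg0$, and let $m\ge8$. Polarize $Q=S\times\PP^{m-1}$ by $\cO_Q(1)=L\boxtimes\cO(1)$. Its section ring is
\[
B=\bigoplus_iB_i,\qquad B_i=H^0(S,L^i)\otimes\C[w_1,\dots,w_m]_i .
\]
Put $d=\dim B_1$, $P=\operatorname{Sym}B_1$, $\beta=\dim B_{\le2}$ and $C=\Spec B$. The cone $C$ is a normal variety. We say that a set of points \emph{detects} a space of functions or sections if no nonzero element of the space vanishes on the set.

\begin{lemma}\label{cone}
For $j\gg0$, the following hold for all $m\geq 8$.
\begin{enumerate}\itemsep0em
\item $B=P/I$, where $I$ is generated by quadrics whose syzygies are generated by linear ones.
\item $\Hom_P(I,B)_{<0}$ is spanned by the partial derivatives.
\item There is a set $T\subseteq S$ of $h^0(L^2)+1$ points such that $T-\{t\}$ detects $H^0(L^2)$ for all $t\in T$, the map $H^0(L^3)\to\C^T$ is onto, and the ideal of $T$ in $\bigoplus H^0(L^i)$ is generated in degree $3$.
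\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K_L$ and $K_Q$ be the kernels of the evaluation maps of $L$ and $\cO_Q(1)$. By the criterion \cite[\S1]{EiLa} for property $N_2$, it suffices to show that $H^1((\wedge^aK_Q)(b))=0$ for $a\le3$ and $b\ge1$. The bundle $K_Q$ is an extension of $L\boxtimes\Omega(1)$ by $K_L^{\oplus m}$. So $(\wedge^aK_Q)(b)$ is filtered by the bundles
\[
\bigl(\wedge^{a-i}(K_L^{\oplus m})\otimes L^{i+b}\bigr)\boxtimes\Omega^i(i+b).
\]
The second factor has no higher cohomology. It thus suffices to show that $H^1(K_L^{\otimes a}\otimes L^b)=0$ for $a\le3$ and $b\ge1$. If a bundle $\mathcal G$ is $k$-regular with respect to $\cO(1)$, the evaluation sequence shows that $K_L\otimes\mathcal G$ is $(k+1)$-regular. So the vanishing holds once $j\ge\operatorname{reg}\cO_S+3$.

(2) The normal bundle of $Q\subseteq\PP^{d-1}$ is the quotient of $\cO_Q(1)^{\oplus d}$ by an extension of $T_Q$ by $\cO_Q$. For $k\ge1$, the K\"unneth formula and Kodaira vanishing give $H^1(\cO_Q(-k))=H^1(T_Q(-k))=0$. Hence $\Hom_P(I,B)_{-k}\subseteq H^0(N_Q(-k))$ comes from $H^0(\cO_Q(1-k))^{\oplus d}$.

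(3) Take $T$ general. It imposes independent conditions on $\cO(3j-1)$, so its ideal sheaf is $3j$-regular.
\end{proof}

Fix such a $j$ and $T$. The cones $C_\mu\subseteq\A^d$ form a flat family over $\cM$. We may assume that all of them satisfy (1).

\subsection{Points on the Cone}

Let $n$ be large and put $m=\lfloor n^{2/5}\rfloor$. Since $\beta=O(m^2)$, we have $n/\beta\to\infty$, while $n/m^3\to0$. In particular, we may assume $n\ge40\beta$.

For a finite set $Z\subseteq\A^d$, let $F_i\subseteq\C^Z$ be the image of $P_{\le i}$. If $Z\subseteq C$ detects $B_{\le2}$ and $B_3\to\C^Z$ is onto, then the associated graded algebra is
\[
A=P/J=B_0\oplus B_1\oplus B_2\oplus(\C^Z/F_2).
\]
It is the limit of the dilates $sZ$ as $s\to0$.

\begin{prop}\label{tangent}
A general set $Z\subseteq C$ of $n$ points detects $B_{\le2}$, and $B_3\to\C^Z$ is onto. Moreover, $\Hom_P(J,A)_{<0}$ lies in degree $-1$ and has dimension at most $d+1$.
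\end{prop}

\begin{proof}
Together these are open conditions on $C^n$, so it suffices to find one $Z$. For $t\in T$, let $\Pi_t\cong\A^m$ be the cone over $\{t\}\times\PP^{m-1}$. The restriction $B_i\to\prod_t\C[\Pi_t]_i$ is injective for $i\le2$ and onto for $i\ge3$. Take $Z=\bigsqcup Z_t$, where $Z_t\subseteq\Pi_t$ is a general set of $n_t$ points and
\[
4\tbinom{m+2}2\le n_t\le\lfloor(m-1)/3\rfloor^3 .
\]

The image of $Z_t$ in $\PP^{m-1}$ imposes independent conditions on cubics, and its ideal is generated by cubics. To see this, divide $m-1$ variables into three nearly equal groups, and choose $n_t-\binom{m+1}2$ cubic monomials with one factor from each group. The other cubic monomials generate an ideal of colength $n_t$ containing all quartics. It is an Artinian reduction of the ideal of $n_t$ distinct points \cite{Har}, and the two properties pass to general points.

It follows that $B_3\to\C^Z$ is onto. Also, $Z_t$ detects $\langle1,w_a,w_b\rangle\cdot\C[w]_{\le2}$ for all $a,b$. So $Z$ detects $B_{\le2}$, and we have the following principle.
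\begin{itemize}
\item[$(*)$] Let $x=y\otimes w_a$ and $x'=y'\otimes w_b$ with $y,y'\in H^0(L)$, and let $f,f'\in B_i$ with $i\le2$. If $xf=x'f'$ in $A$, then $xf=x'f'$ on every $\Pi_t$.
\end{itemize}
Let $\phi:J\to A$ have degree $-k<0$. By Lemma \ref{cone}(1), its restriction to $I$ lifts to $\Hom_P(I,B)$. By Lemma \ref{cone}(2), after subtracting a derivative we may assume $\phi(I)=0$. We must show that $\phi=0$ if $k\ge2$, and that $\phi$ is determined by one scalar if $k=1$. Let $J''\subseteq J'\subseteq B$ be the ideals of $\bigcup\Pi_t$ and of the union of the lines spanned by points of $Z$. Both lie in $J/I$.

\emph{Step 1: $\phi(J'')=0$.} The ideal $J''$ is generated by the elements $g\otimes u$, where $g\in H^0(L^3)$ vanishes on $T$ and $u$ is a cubic monomial. Put $\psi(u)=\phi(g\otimes u)|_{\Pi_t}$. For a quadratic monomial $u'$, we have
\[
(y\otimes w_a)(g\otimes w_bu')=(y\otimes w_b)(g\otimes w_au').
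\]
By $(*)$, $w_a\psi(w_bu')=w_b\psi(w_au')$. So $\psi(u)/u$ does not depend on $u$. Taking $u=w_1^3$ and $u=w_2^3$ shows that it is a polynomial. Its degree is negative, so it is zero.

\emph{Step 2: $\phi(J')=0$.} The ideal $J'/J''$ is generated by cubics $f$, each supported on a single $\Pi_t$. For $t'\ne t$, choose $y$ with $y(t)=0\ne y(t')$. Then $(y\otimes w_1)f\in J''$, so $\phi(f)$ vanishes on $\Pi_{t'}$ by $(*)$. Since $T-\{t\}$ detects $H^0(L^i)$ for $i\le2$, we get $\phi(f)=0$.

\emph{Step 3.} Evaluation identifies $(B/J')_i$ with $\C^Z$ for $i\ge3$. For $f\in B_2$, let $[f]\in(B/J')_3$ have the same values on $Z$ as $f$. It lies in the image of $J$. Let $x,x',x''$ range over the elements $y\otimes w_a$ for which $y$ has no zero on $T$; these span $B_1$. We have $x[x'x'']=x'[xx'']$. By $(*)$, the ratio $\gamma_t=\phi[xx']/(xx')$ on $\Pi_t$ does not depend on $x,x'$. As before, it is a polynomial of degree $1-k$, and $\phi[f]=\gamma_tf$ on $\Pi_t$ for all $f\in B_2$.

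If $k\ge2$, then all $\gamma_t$ vanish. If $k=1$, multiplication by $(\gamma_t)_t$ preserves the hyperplane $H^0(L^2)\subseteq\C^T$. The equation of this hyperplane has no zero coefficient, so all $\gamma_t$ are equal.

Finally, suppose that all $\gamma_t$ vanish. Then $\phi$ kills $[B_2]$, hence also $B_1[B_2]=(B/J')_4$ and everything of higher degree. So $B_1\phi(J_3)=0$, and $(*)$ gives $\phi=0$.
\end{proof}

Fix a general set $Z_0\subseteq C$ of $n$ points. Let $\Sigma^+$ be the determinantal scheme of $n$-point sets $Z\subseteq\A^d$ for which $P_{\le2}\to\C^Z$ has rank at most $\beta$. Let $\mathcal D$ be the scheme of triples $(g,\mu,Z)$, where $g$ is an affine automorphism of $\A^d$, $\mu\in\cM$, and $Z$ is a set of $n$ points of $C_\mu-\{0\}$. It is smooth over $\cM$. Define
\[
\Psi:\mathcal D\longrightarrow\Sigma^+,\qquad(g,\mu,Z)\longmapsto gZ .
\]

\begin{prop}\label{Psi}
The morphism $\Psi$ is smooth at $(1,\mu_0,Z_0)$. If $V$ is smooth, the component of $\Sigma^+$ through $Z_0$ is stably birational to the component of $V_\C$ through $q$.
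\end{prop}

\begin{proof}
Put $E_{abc}=H^0(L)\otimes\langle w_a,w_b,w_c\rangle\subseteq B_1$. Since $n/\beta$ is large, $Z_0$ detects each space $E_{abc}B_{\le2}$.

Let $\Lambda\to\Lambda'$ be a small extension of local Artin rings with kernel $\fj$. Let $Z\in\Sigma^+(\Lambda)$ reduce to the image of a deformation $(g',\mu',Z')$ of $(1,\mu_0,Z_0)$. Lifting $g'$, we may assume $g'=1$. The elements of $P_{\le2}\otimes\Lambda$ vanishing on $Z$ form a direct summand, which lifts the module of quadrics defining $C_{\mu'}$. The torus scaling $w_1,\dots,w_m$ acts on $C_{\mu'}$. Choose a basis $f_i'$ of these quadrics consisting of weight vectors, and lifts $f_i$ vanishing on $Z$.

The syzygies of $I$ are generated by linear syzygies that are weight vectors. By flatness, one of weight $w_aw_bw_c$ lifts to a syzygy $\sum l_i'f_i'=0$ of the same weight. Then $l_i'\in E_{abc}\otimes\Lambda'$. Choose lifts $l_i\in E_{abc}\otimes\Lambda$. The element $\sum l_if_i$ lies in $\fj\otimes E_{abc}P_{\le2}$ and vanishes on $Z_0$. Hence
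\[
\sum l_if_i\in\fj\otimes I .
\]
So all syzygies lift, and the $f_i$ define a flat deformation $C_\Lambda\supseteq Z$ of $C_{\mu'}$. The same inclusion shows that the terms of degree at most $1$ of the $f_i$ define an element of $\fj\otimes\Hom_P(I,B)_{<0}$. By Lemma \ref{cone}(2), a translation that is trivial modulo $\fj$ removes these terms.

Now $C_\Lambda$ is the cone over a deformation of $S_{\mu'}\times\PP^{m-1}$. By (D2) and Lemma \ref{threefold}, this deformation is $S_\mu\times\PP^{m-1}$ for a lift $\mu$ of $\mu'$. The polarization lifts uniquely because $H^1(\cO_Q)=0$, and the embedding is by its complete linear system. Therefore $C_\Lambda=gC_\mu$ with $g\equiv1\bmod\fj$. The triple $(g,\mu,g^{-1}Z)$ is the required lift, so $\Psi$ is smooth.

Suppose that $V$ is smooth. We may then take $\cM$ smooth and irreducible. The family of cones is birational over $\cM$ to $\cM\times\A^{m+3}$, and symmetric powers of affine space are rational \cite{Mat}. So $\mathcal D$ is stably birational to $\cM$, and hence to the component of $V_\C$ through $q$.

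The group $GL_m$ acts on each $C_\mu$. It acts freely on $\mathcal D$ by $(g,\mu,Z)\mapsto(g\gamma^{-1},\mu,\gamma Z)$, and $GL_m$-torsors are Zariski locally trivial. It remains to show that $\Psi$ separates general orbits. If $Z$ detects $B_{\le2}$, then $gC_\mu$ is cut out by the quadrics through $gZ$. So two general triples with the same image give an affine isomorphism $C_\mu\to C_{\mu'}$. It fixes the vertex, which is the only singular point. It therefore induces a polarized isomorphism $S_\mu\times\PP^{m-1}\to S_{\mu'}\times\PP^{m-1}$. This is a product map, since morphisms $\PP^{m-1}\to S_{\mu'}$ and $S_\mu\to PGL_m$ are constant. By Lemma \ref{threefold}, $\mu=\mu'$ and the isomorphism lies in $GL_m$.
\end{proof}

\subsection{A Chart of the Smoothable Component}

Let $A$ be the graded algebra of $Z_0$, and choose a basis $\mathsf B$ of $A$ consisting of monomials. It contains $1$ and all the variables. Let $z_0\in\mathcal H_0$ be the translate of $Z_0$ with center of mass zero.

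\begin{prop}\label{chart}
There are a smooth affine variety $M$, a closed subscheme $\Sigma\subseteq M$ with ideal $\fa$, and an open neighborhood of $[A]$ in $\mathcal H_0$ of the form
\[
U=\Spec\C[M][\sigma,\fa/\sigma],
\]
with the following properties.
\begin{enumerate}\itemsep0em
\item The locus $M=\{\sigma=1\}$ consists of reduced subschemes, and $z_0\in\Sigma$. The point over $z\in M$ with $\sigma=s\ne0$ is the dilate $sz$.
\item A Zariski neighborhood of $Z_0$ in $\Sigma^+$ is isomorphic to $\A^d\times\C^\times\times\Sigma$.
\item $\mathsf B$ is a basis of $\cA$ on $U$. On $U_0=\{\sigma=0\}$, all monomials of degree $4$ vanish in $\cA$.
\end{enumerate}
\end{prop}

Thus $U$ is the deformation of $M$ to the normal cone of $\Sigma$, and $U_0$ is that cone.

\begin{proof}
Start with the affine open subset $\Spec O\subseteq\mathcal H_0$ on which $\mathsf B$ is a basis. The domain $O$ is generated by the coefficients $c_{ab}$ in $x^a=\sum_{x^b\in\mathsf B}c_{ab}x^b$. Dilation grades $O$, with $\deg c_{ab}=|a|-|b|$. The nonzero generators of negative degree have $|a|=2$ and $|b|=3$. On the locus of reduced subschemes they cut out $\Sigma^+\cap\mathcal H_0$.

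Let $\mathfrak n$ be the maximal ideal of $[A]$. Translations account for $d$ of the tangent vectors in Proposition \ref{tangent}. So the positive part of $\mathfrak n/\mathfrak n^2$ is spanned by one element $\sigma\in O_1$. Let $O'$ be the subalgebra generated by $O_0$, $O_{-1}$ and $\sigma$. Then $O=O'+\mathfrak n^k$ for all $k$. Each $O_i$ is a finite $O_0$-module, and $(\mathfrak n^k)_i\subseteq\mathfrak n_0O_i$ for $k\gg0$. By Nakayama's lemma, $O=O'$ after inverting an element of $O_0-\mathfrak n_0$.

Since $sz_0\to[A]$, the functions in $O_0$ and $O_{-1}$ take the same values at $z_0$ and at $[A]$. These points are distinct, so we may normalize $\sigma(z_0)=1$. Put $M=\Spec O_0$ and $\fa=\sigma O_{-1}$. Shrink $M$ until it consists of reduced subschemes; it is then smooth. This gives (1) and (2). For (3), note that $\sigma$ divides every element of positive degree.
\end{proof}

\section{Limits of the Reciprocal Variety}

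In this section, we compute the limits of the bivectors \eqref{ly} along $U_0$, and we show that a general limit still determines $y$.

\subsection{Poles of the Bivectors}

Let $\tilde U\to U$ be the $S_n$-cover obtained by ordering the points $p_1,\dots,p_n$ of $z\in M$. The basis $\mathsf B$ identifies $\cA_u$ with $\C^n$, so each $u\in\tilde U$ gives a limit $\fc_u$ of Cartan subalgebras of $\fm$. Where $\sigma\ne0$, let $\eps_i\in\cA$ be the idempotent of the point $\sigma p_i$, and let $\ev_i$ be the dual basis. They identify $\fc_u$ with $\fh$, so each $b_\alpha$ becomes a section of $\wedge^2(\fg/\fc_u)$. For $z\in\Sigma$, put $W=\C^z/F_2$, and let $\bar\eps_i\in W$ be the class of the delta function at $p_i$.

\begin{lemma}\label{poles}
For $c=(c_\alpha)_{\alpha>0}$, the section
\[
\Theta_u(c)=\sum_{\alpha>0}c_\alpha\,\sigma^{6-e}\,b_\alpha
\]
is regular on $\tilde U$. Let $c_{ij}$ be the coefficient of the root $y_i\pm y_j$, with $c_{ji}=\pm c_{ij}$. If $\sigma(u)=0$ and $\Theta_u(c)=0$, then for every linear form $x$ on $\A^d$,
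\begin{equation}\label{ker}
\sum_{i,j}c_{ij}\,\bigl(x(p_i)-x(p_j)\bigr)^e\ \bar\eps_i\otimes\bar\eps_j=0\quad\text{in }W\otimes W .
\end{equation}
\end{lemma}

\begin{proof}
We have $\ev_i(x^b)=\sigma^{|b|}p_i^b$ and $\eps_i=\sum_{\mathsf B}\sigma^{-|b|}\gamma_{ib}x^b$, where $(\gamma_{ib})$ is inverse to the matrix $(p_i^b)$. So $\sigma^3\eps_i$, $\ev_i$ and $\sigma^{-1}(\ev_j-\ev_i)$ are regular. At $\sigma=0$, the first is $\bar\eps_i$ if we identify $W$ with the span of the cubics in $\mathsf B$. The last sends $1$ to $0$ and $x$ to $x(p_j)-x(p_i)$.

Identify $\mathfrak{gl}(\cA)/\cA$ with $\Hom(\cA/\C1,\cA)$. The root vector $\eps_i\otimes\ev_j$ becomes $\eps_i\otimes(\ev_j-\ev_i)$. So $b_\alpha$ has a pole of order at most $4$ for the roots of $\fm$. For a weight $\alpha$ of $\fu$, the element $b_\alpha\in\fu\otimes\fu^*$ is the projector onto the root space. Its pole has order at most $3$ on $\cA$, at most $5$ on $\wedge^2\cA$, and at most $6$ on $S^2\cA$. This proves regularity.

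To obtain \eqref{ker}, evaluate $\Theta_u(c)$ on $x\otimes x$ in type $A$, on $1\wedge x$ in the orthogonal cases, and on $1\otimes1$ in the symplectic case.
\end{proof}

For $\sigma\ne0$ and $c_\alpha=1/\alpha(y)$, the bivector $\Theta_u(c)$ is the one attached to $\sigma^{e-6}y$ by \eqref{ly}.

\subsection{Negligible Arrays}

If $Z\subseteq C$ is general, then any $\beta$ of its points detect $B_{\le2}$. So each subset of size $\beta+1$ supports a vector $\lambda\in F_2^\perp$, unique up to scale, with no zero entry on that subset. Every vector of $F_2^\perp$ is a combination of such vectors supported inside its own support.

\begin{definition}
An array $(c_{ij})_{i\ne j}$ is \emph{negligible} if $\sum\lambda_ic_{ij}\lambda_j'=0$ for all $\lambda,\lambda'\in F_2^\perp$ with disjoint supports.
\end{definition}

\begin{lemma}\label{kernel}
If $Z\subseteq C$ is general, every solution of \eqref{ker} is negligible.
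\end{lemma}

\begin{proof}
This is clear for $e=0$, so let $e\in\{1,2\}$. Let $K,K'\subseteq Z$ be disjoint sets of $17\beta$ points. Filter $\C^K$ by the images $F_a$ of $B_{\le a}$ for $a\le2$, and by $F_a=\C^K$ for $a\ge3$. Put $W_K=\C^K/F_2$, and define $F'_a$ and $W_{K'}$ in the same way. The restriction of a solution to $K\times K'$ lies in the common kernel of the operators
\[
(x\otimes1-1\otimes x)^e:\ \C^K\otimes\C^{K'}\longrightarrow W_K\otimes W_{K'},\qquad x\in B_1 .
\]
This kernel contains $\mathcal K=\sum_{a+b=5-e}F_a\otimes F'_b$, and $\mathcal K\subseteq F_2\otimes\C^{K'}+\C^K\otimes F_2'$. It suffices to show that the kernel has dimension at most $\dim\mathcal K$ for general $K,K'$. We do this by degeneration.

Split the filtration as $\C^K=G_0\oplus\dots\oplus G_3$, with $G_a=B_a$ for $a\le2$ and $G_3\cong W_K$. Write $c=\sum c_a$ accordingly. Replace $K$ by $sK$, which does not change the filtration, and replace $c_{3-k}$ by $s^{-k}c_{3-k}$ for $0\le k\le e$. As $s\to0$, the operators tend to
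\begin{equation}\label{limit}
c\longmapsto\sum_{k=0}^e(-1)^{e-k}\binom ek(x^k\otimes x^{e-k})\,c_{3-k}.
\end{equation}
We claim that an element of their common kernel satisfies $c_{3-k}\in G_{3-k}\otimes F'_{2-e+k}$ for $0\le k\le e$. These conditions define $\mathcal K$, so the lemma will follow by semicontinuity.

For $1\le a\le8$, put $x_a=y_a\otimes w_a$ with $y_a\in H^0(L)$ general, and group these forms into four pairs. The $x_a$ have no zeros on $K'$, and both $K$ and $K'$ detect $\sum_a\langle1,x_a,x_a^2\rangle B_{\le2}$. We make two observations.

First, let $(x,x')$ be one of the pairs, $l\in\{1,2\}$ and $g\in\C^{K'}$. If $x^lg$ and $x'^lg$ lie in $F_2'$, then $g\in F'_{2-l}$. Indeed, if they are represented by $f,f'\in B_{\le2}$, then $x'^lf=x^lf'$ in $B$. Since $C$ is normal and $x,x'$ have no common divisor of zeros, $x^l$ divides $f$.

Second, for $a\le3$, the four subspaces $xG_{a-1}+x'G_{a-1}$ of $G_a$ intersect in zero. This can be checked in $B_a$, where it holds because a monomial in the $w$'s of degree at most $3$ misses one of the pairs.

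We prove the claim by induction on $k$. By the induction hypothesis, the earlier terms of \eqref{limit} vanish. For $x=x_a$, the map $x^k:G_{3-k}\to W_K$ is injective, so we may cancel it. If $k=e$, this gives the claim. If $k<e$, it gives
\[
(1\otimes x^{e-k})c_{3-k}\in xG_{2-k}\otimes W_{K'}.
\]
Let $\lambda\in G_{3-k}^*$ vanish on $xG_{2-k}+x'G_{2-k}$ for one of the pairs. By the first observation, $(\lambda\otimes1)c_{3-k}\in F'_{2-e+k}$. By the second, such $\lambda$ span $G_{3-k}^*$.
\end{proof}

The lemma holds on each $C_\mu$, and its conclusion is invariant under affine maps. So it holds at $z_0$. If $V$ is smooth, it also holds at general points of $\Sigma$ near $z_0$, by Proposition \ref{Psi}.

A negligible array $c$ has the following properties.
\begin{itemize}\itemsep0em
\item[(N1)] Every submatrix with disjoint row and column sets has rank at most $2\beta$.
\item[(N2)] No such submatrix of size $(\beta+1)\times(\beta+1)$ is a constant matrix plus a matrix with exactly one nonzero entry.
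\item[(N3)] If $c$ vanishes on $K\times K$, where $|K|>2\beta$, then $(c_{ij})_{j\in K}\in F_2|_K$ for every $i\notin K$.
\end{itemize}
The first two are immediate, since $\dim F_2=\beta$ and $F_2$ contains the constants. For (N3), take any $\lambda'$ supported on $\beta+1$ points of $K$, and take $\lambda$ supported on $i$ and $\beta$ other points of $K$.

Put $c(y)_{ij}=1/(y_i\pm y_j)$. For regular $y$, all minors of $c(y)$ with disjoint row and column sets are nonzero, by Cauchy's determinant formula.

\begin{prop}\label{inj}
The map sending $y\in\fh$ to $c(y)$ modulo negligible arrays is birational onto its image.
\end{prop}

\begin{proof}
We first show that the differential is injective at a general $y$, by a variant of Loewner's rational interpolation. Suppose that the array $(v_i\pm v_j)/(y_i\pm y_j)^2$ is negligible. Let $K$ be any set of $2\beta+1$ indices. By (N1), its rows satisfy a nontrivial relation $(\lambda_i)_{i\in K}$ on the columns outside $K$. Put
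\[
f(t)=\sum_{i\in K}\frac{\lambda_iv_i}{(y_i\pm t)^2},\qquad g(t)=\sum_{i\in K}\frac{\lambda_i}{(y_i\pm t)^2},\qquad\nu=\mp f/g .
\]
The rational function $\nu$ has degree at most $4\beta$, and $v_j=\nu(y_j)$ for all but at most $6\beta+1$ indices $j$. Two such functions agree at more than $8\beta$ points, so $\nu$ does not depend on $K$.

If $\lambda_i\ne0$, then $g$ has a double pole at $\mp y_i$, while $f-v_ig$ is regular there. Hence $\nu(\mp y_i)=\mp v_i$ and $\nu'(\mp y_i)=0$. Every $K$ contains such an index $i$, so there are at least $n-2\beta>8\beta$ of them. Therefore $\nu$ is constant. If the sign is $+$, we get $\nu=-\nu=0$. If the sign is $-$, we may subtract $\nu$ from $v$. So $v$ vanishes on a set $K'$ of at least $n-2\beta$ indices. By (N3), the vector $(v_i/(y_i\pm y_j)^2)_{j\in K'}$ lies in $F_2|_{K'}$ for $i\notin K'$. For general $y$, this forces $v_i=0$. The same argument applies after deleting one index.

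The map is thus generically finite. Suppose that its degree exceeds one. Then there is a local biholomorphism $y\mapsto y'\ne y$, between neighborhoods of general points, such that $c(y)-c(y')$ is negligible. It is homogeneous of degree one. Differentiate with respect to $y_i$, and apply the first part to the indices other than $i$. We find that the differential of $y\mapsto y'$ preserves each of the $n$ coordinate lines in $\fh$.

In type $A$, these are $n$ lines in general position in a space of dimension $n-1$. So the differential is a scalar $a$, and $y'=ay$ by Euler's identity. In the other types, $y_i'$ depends only on $y_i$, so $y_i'=a_iy_i$ with $a_i$ constant. Apply $\partial^2/\partial y_i\partial y_j$ to $c(y)-c(y')$ and use (N2). This gives
\[
(y_i+y_j)^{-3}=a_ia_j(a_iy_i+a_jy_j)^{-3},
\]
so again $y'=ay$. In all cases $(1-a^{-1})c(y)$ is negligible. Now (N1) gives $a=1$, a contradiction.
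\end{proof}

In type $A$ we need information on the whole reciprocal variety $\cR$, the closure of the set of arrays $c(y)$. For each point of $\cR$ there is a partition of the indices into blocks, such that the array vanishes between blocks and has the form $1/(y_i-y_j)$ on each block \cite{PS}. Let $\mathrm{sgn}$ be the array whose $(i,j)$ entry is the sign of $i-j$.

\begin{lemma}\label{finite}
If $c\in\cR$, $a\in\C$ and $c-a\cdot\mathrm{sgn}$ is negligible, then $a=0$ and $c=0$.
\end{lemma}

\begin{proof}
Split a block of $c$ into its lower and upper halves. On the resulting submatrix, $\mathrm{sgn}$ has rank one. By (N1), each block therefore has at most $4\beta+3$ elements.

Given $i<j$, we can choose sets $K_1$ and $K_3$ of size $\beta$, in the first and last thirds of $\{1,\dots,n\}$, which avoid the blocks of $i$ and $j$ and meet no common block. On both of the submatrices
\[
(K_1\cup\{i\})\times(K_3\cup\{j\})\quad\text{and}\quad(K_3\cup\{i\})\times(K_1\cup\{j\}),
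\]
the array $c$ vanishes away from $(i,j)$. Take $i,j$ in the middle third. Then $\mathrm{sgn}$ is constant on the first submatrix, so $c_{ij}=0$ by (N2). On the second it is constant except at $(i,j)$, so $a=0$. Now (N2) gives $c_{ij}=0$ for all $i,j$.
\end{proof}

\section{Algebro-geometric Properties of \texorpdfstring{$\gb$}{the Compactification}}

In this section, we prove Theorems \ref{m1}, \ref{m3} and \ref{m4}.

Let $Y_\fm\subseteq Y$ be the closure of the points \eqref{ly} with $y\in\fm$. It is a variety of dimension $\dim\fm$ over $\Red_n$, and it equals $Y$ in type $A$. Let $\mathcal Y$ be the closure, in the bundle $\wedge^2(\fg/\fc_u)$ over $U$, of the bivectors \eqref{ly} over the locus $\sigma\ne0$. Pulling back $Y_\fm$ to the frame bundle of Lemma \ref{frame}, we see that
\begin{equation}\label{compare}
GL_n\times\A^d\times\mathcal Y\ \text{ is an open subset of a vector bundle over }Y_\fm .
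\end{equation}

\subsection{Boundary Components}\label{s:boundary}

\begin{proof}[Proof of Theorem \ref{m1}]
We may assume that $V$ is smooth and affine. Choose a model over a number field and regard it as a scheme over $\Q$. The given variety is then a component of its complexification, and we take $q$ in that component. Apply Section 3, which is possible for all large $n$. By Propositions \ref{Psi} and \ref{chart}, we may shrink $M$ so that $\Sigma$ is a smooth variety stably birational to $V$. Its normal bundle $U_0$ is then also stably birational to $V$.

By Lemma \ref{poles}, the assignment $(u,y)\mapsto\Theta_u\bigl((1/\alpha(y))_\alpha\bigr)$ is an $S_n$-invariant morphism $\tilde U\times\fh^{\rm reg}\to\mathcal Y$. Let $\mathcal E$ be the closure of the image of the part over $U_0$. By Lemma \ref{kernel} and Proposition \ref{inj}, $\mathcal E$ is birational to $(\tilde U_0\times\fh)/S_n$, which is a vector bundle of rank $r$ over $U_0$. So $\mathcal E$ is a prime divisor of $\mathcal Y$ stably birational to $V$.

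The divisor $\mathcal E$ is a component of $\{\sigma=0\}$, the locus where $\fc_u$ is not a Cartan subalgebra. This locus is pulled back from $Y_\fm$. By \eqref{compare}, $GL_n\times\A^d\times\mathcal E$ is therefore the preimage of a prime divisor $E\subseteq Y_\fm$, which is $GL_n$-stable and stably birational to $V$.

At a general point of $E$, Proposition \ref{chart}(3) shows that the algebra $\fc\subseteq\mathfrak{gl}_n$ is local, with socle of dimension at least $n-\beta>1$. It is thus not generated by one element, so it is not the centralizer of a regular element. Hence $E$ lies in the boundary of $\gb$. This finishes the proof in type $A$.

In the other types, let $G'$ be $SO_{2n+1}$, $SO_{2n}$ or $Sp_{2n}$. We claim that $G'\times_{GL_n}E\to\gb$ is generically injective. Suppose that $g\in G'$ carries one general point of $E$ to another. The semisimple elements of each $\fc$ form the center of $\fm$. So $g$ preserves or exchanges the subspaces $\C^n$ and $(\C^n)^*$ of the standard representation. The first is a cyclic $\fc$-module. The second is not, because the socle has dimension greater than one. So $g$ preserves both and lies in $GL_n$, as claimed.

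The image therefore has dimension $N-1$, and its closure is a boundary component. By the Bruhat decomposition, it is birational to $\fu^*\times\fu\times E$.
\end{proof}

\subsection{The Degeneration of \texorpdfstring{$X$}{X}}\label{s:degen}

\begin{proof}[Proof of Theorem \ref{m3}]
Replacing $V$ by a generically finite cover, we may assume that it is not uniruled. Keep the notation of the last proof, in type $A$. By Lemma \ref{frame}, the conjugates of the $\fc_u$ with $u\in U_0$ are dense in a prime divisor $E_0\subseteq\Red_n$ stably birational to $V$. It has dimension $N-n$. It dominates $V$, since $V$ is not uniruled.

Let $\mathcal Q$ be the closure of the set of arrays
\[
c_{ij}=a\,\frac{h_i+h_j}{h_i-h_j},\qquad a,h_1,\dots,h_n\in\C^\times .
\]
For such an array and $\sigma(u)\neq0$, formula \eqref{lg} shows that $\fl(\fc_u,\Theta_u(c))\in X_s$ with $s=a\sigma(u)^4$. Hence $\fl(\fc_u,\Theta_u(c))\in X_0$ whenever $c\in\mathcal Q$ and $\sigma(u)=0$.

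The variety $\mathcal Q$ contains $\cR$: take $h_i=\exp(2ay_i)$ and let $a\to0$. It also contains $\mathrm{sgn}$: let all $h_{i+1}/h_i\to\infty$. Let $u\in\tilde U_0$ be general. By Lemmas \ref{kernel} and \ref{finite}, the kernel of the linear map $\Theta_u$ meets the cone $\cR$ only at $0$. So $\Theta_u(\cR)$ is closed of dimension $n-1$. By the same lemmas, it does not contain $\Theta_u(\mathrm{sgn})$. Since $\mathcal Q$ is irreducible, $\dim\Theta_u(\mathcal Q)\ge n$.

The set $X_0$ is stable under conjugation. So it contains a variety of dimension at least $(N-n)+n=N$ that dominates $E_0$. The closure of this variety is a component of $X_0$.
\end{proof}

\subsection{Singularities}\label{s:sing}

The next lemma uses the substitution familiar from Tougeron's implicit function theorem.

\begin{lemma}\label{blowup}
Let $(\Gamma,p)$ be as in Theorem \ref{m4}. Its singularity type occurs on the blow-up of an affine space along an ideal defined over $\Q$.
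\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is affine. Choose a Noether normalization $\Q[x]\subseteq\Q[\Gamma]$, with $x=(x_1,\dots,x_k)$. The extension is torsion-free and generically \'etale. Choose $y\in\Q[\Gamma]$ generating its generic fiber, with monic characteristic polynomial $f(x,\eta)\in\Q[x,\eta]$. Let $\Delta\in\Q[x]$ be a nonzero multiple of the discriminant such that $\Q[\Gamma]$ is generated by elements $f_i(x,y)/\Delta$. Write $\Delta=h\cdot\partial_\eta f(x,y)$ with $h\in\Q[\Gamma]$. The variety
\[
\Gamma'=\Spec\Q[x,\ \eta,\ f/\Delta^3,\ f_i/\Delta]
\]
is a chart of the blow-up of $\A^{k+1}$ along $(\Delta^3,f,\Delta^2f_i)$. Substitute $\eta=y+t\Delta^2h$. By Taylor's formula,
\[
f/\Delta^3\in t+t^2\,\Q[\Gamma][t],\qquad f_i/\Delta\in f_i(x,y)/\Delta+t\,\Q[\Gamma][t].
\]
So we obtain a morphism $\iota:\Gamma\times\A^1\to\Gamma'$. It is injective on $\Gamma\times0$ and is a closed embedding of germs at $(p,0)$. Since $\Gamma'$ is reduced, it remains to show that this embedding of germs is surjective.

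It suffices to consider a sequence of points $(x,\eta)$ of $\Gamma'$ with $\Delta\ne0$ tending to $\iota(p,0)$. Along it, $\tau=f/\Delta^3\to0$. Over each $x$ there are $\deg_\eta f$ points of $\Gamma$, and they stay in a compact set. For each of them we can solve $t+t^2(\cdots)=\tau$ with $t\to0$. Their $y$-coordinates differ by at least a constant multiple of $|\Delta|$, so the numbers $y+t\Delta^2h$ are eventually distinct. These numbers are therefore all the roots of $f(x,\cdot)-\tau\Delta^3$, and one of them is $\eta$. Thus our sequence is the image of a bounded sequence with $t\to0$. The latter tends to $(p,0)$, because $\iota$ is injective on $\Gamma\times0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m4}(1)]
By Lemma \ref{blowup}, the given type occurs on a blow-up $\mathrm{Bl}_\fb\A^k$, at a point over some $q\in\C^k$. Add a coordinate vanishing at $q$ and multiply $\fb$ by its square. We may then assume that $\fb$ lies in the square of the maximal ideal of $q$. Apply Section 3 to the scheme $V$ defined by $\fb$.

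By Propositions \ref{Psi} and \ref{chart}, there is an isomorphism of germs $(\Sigma,z_0)\times\C^a\cong(V,q)\times\C^b$. The embedding of the right side in $\C^{k+b}$ is minimal. Hence the isomorphism extends to an isomorphism of germs $M\times\C^a\cong\C^{k+b+l}$ carrying $\fa$ to $\fb+(t_1,\dots,t_l)$, where the $t_i$ are the last $l$ coordinates. For $f\in\fb$, the $f$-chart of the blow-up of this ideal is the product of $\C^{b+l}$ with the $f$-chart of $\mathrm{Bl}_\fb\A^k$. So the type occurs on $\mathrm{Bl}_\fa M$ over $z_0$.

For $f\in\fa$, the open subset of $U$ where $f/\sigma\ne0$ is the product of $\C^\times$ with the $f$-chart of $\mathrm{Bl}_\fa M$. Its points over $z_0$ have $\sigma=0$, and their dilates tend to $[A]$ as $s\to\infty$. Thus the type occurs in every analytic neighborhood of $[A]$ in $U$.

Order the points $p_i$ on a small neighborhood $U'$ of $[A]$, and consider $\Theta:U'\times\cR\to\mathcal Y|_{U'}$. By Lemmas \ref{kernel} and \ref{finite}, we have $\ker\Theta_u\cap\cR=0$ for $u=[A]$, and hence for all nearby $u$. Since $\cR$ is a cone, $\Theta$ is finite. Its image is closed and dense, so it is onto.

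Let $c\in\cR$ be general. By Proposition \ref{inj}, the fiber of $\Theta$ through $([A],c)$ is a single reduced point. So $\Theta$ is a closed embedding over a neighborhood of the image point. As $\mathcal Y$ is reduced, it is an isomorphism there. Since $\cR$ is smooth at $c$, the type occurs on $\mathcal Y$. By \eqref{compare}, it occurs on $\gb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m4}(2)]
A retract of a normal variety is normal. By Lemma \ref{openY}, it suffices to show that $\Red(\fg)$ is not normal.

We begin with $\mathfrak{sl}_8$. Let $\fc_0$ be a general $7$-dimensional subspace of the upper right $4\times3$ block. The Segre variety $\PP^3\times\PP^2$ has dimension $5$ and degree $10$. So $\PP(\C1\oplus\fc_0)$ contains exactly ten points of rank one. Any seven are independent, by the general position theorem.

Choose eight of them, and write them as $v_iu_i$ with $\sum v_iu_i=0$. The $4\times8$ matrix with columns $v_i$ and the $8\times3$ matrix with rows $u_i$ have full rank and zero product. So they are the first four rows of $g$ and the last three columns of $g^{-1}$, for some $g\in GL_8$. Conjugate the diagonal Cartan subalgebra by $\operatorname{diag}(s,s,s,s,1,s^{-1},s^{-1},s^{-1})g$ and let $s\to\infty$. The lines spanned by its idempotents of rank one tend to the eight chosen points. Hence the subalgebra tends to $\C1\oplus\fc_0$.

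Now take the closure, in $\Red_8\times\operatorname{Sym}^8\PP(\mathfrak{gl}_8)$, of the graph of the map sending a Cartan subalgebra to its eight idempotents. It is proper and birational over $\Red_8$. Its fiber over $\C1\oplus\fc_0$ is finite and has at least $\binom{10}8$ points. By Zariski's main theorem, $\Red_8$ is not normal there.

A simple $\fg$ of rank at least $8$ has a Levi subalgebra $\mathfrak k=\mathfrak z\oplus\mathfrak{sl}_8$, with group $K$. Choose $z\in\mathfrak z$ with centralizer $\mathfrak k$. The map $G\times_K\mathfrak k\to\fg$ is \'etale at $z$. For $\fc\in\Red(\fg)$ near $\mathfrak z\oplus\fc_0$, choose an element of $\fc$ near $z$, depending holomorphically on $\fc$. This element determines a nearby conjugate of $\mathfrak k$ that contains its centralizer, and hence contains $\fc$. This gives a local inverse of $G\times_K\Red(\mathfrak{sl}_8)\to\Red(\fg)$. So $\Red(\fg)$ is not normal.
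\end{proof}

\section{Topology of \texorpdfstring{$\gb$}{the Compactification}}\label{s:top}

In this section, we deduce Theorem \ref{m2} from Theorem \ref{m1}.

\begin{proof}[Proof of Theorem \ref{m2}]
Let $E$ be a boundary component of $\gb$ stably birational to $V$. Some component $E'$ of $\partial X'=X'-\fg^*$ maps onto $E$, and it has dimension $N-1$. Let $\tilde E\to E'$ be a birational morphism with $\tilde E$ smooth and projective. The smallest rational Hodge substructure of $H^k$ whose complexification contains $H^{k,0}$ is a stable birational invariant of smooth projective varieties. For $V$ it contains $\mathsf H$, and it injects under generically finite pullback. So $\mathsf H$ embeds in $H^k(\tilde E,\Q)$.

Let $E^\circ\subseteq E'$ be a nonempty open subset of $\partial X'$ over which $\tilde E\to E'$ is an isomorphism. Put $i=2N-2-k$. Up to Tate twists, the composition
\[
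H^k(\tilde E)\cong H_i(\tilde E)\longrightarrow H_i(\partial X')\longrightarrow H_i^{BM}(E^\circ)\cong H^k(E^\circ)
\]
is the restriction map. It is injective on $H^{k,0}$, and hence on the simple structure $\mathsf H$. The Borel--Moore homology of $\fg^*\cong\C^N$ is concentrated in degree $2N$, so $H_i(\partial X')\cong H_i(X')$. This proves (1).

For (2), take $V$ to be an elliptic curve and $k=1$. Then $H_{2N-3}(X',\Q)\ne0$, whereas a complete variety with an affine paving has no odd homology. If $D$ acted with finitely many orbits, then $E'$ would contain a dense orbit of a connected linear group, and so would be unirational. This is impossible, since $H^{1,0}(\tilde E)\ne0$.
\end{proof}

\end{document}
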